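\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb R}
\def\L{\mathcal L}
\def\Q{\mathcal Q}
\def\n{\nabla}
\def\la{\lambda}
\def\de{\delta}
\def\ep{\epsilon}
\def\th{\theta}
\def\G{\Gamma}
\def\Om{\Omega}
\def\f#1#2{\frac{#1}{#2}}
\def\lan{\langle}
\def\ran{\rangle}

\begin{document}

\title[Self shrinking graphs in high codimension]{Rigidity and Non-rigidity of Self Shrinking Graphs in High Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding, Xin and Yang proved that an entire self-shrinking graph of slope less than $3$ is flat. We obtain the same conclusion, with no bound on the slope, under the weaker condition $\la_1^2(\la_2^2+\la_3^2)\le4$ on the three largest singular values. We also obtain it when the slope is at most $3+\ep_0$, where $\ep_0>0$ is independent of the dimension and the codimension. Some restriction is necessary: for all $n\ge4$ and $m\ge5$ we construct a smooth non-flat entire self-shrinking graph in $\R^{n+m}$ with bounded slope.
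\end{abstract}

\maketitle

\section{Introduction}

Self-shrinkers model the singularities of the mean curvature flow, and they have a Bernstein problem of their own. The graph of $u:\R^n\to\R^m$ is a self-shrinker precisely when
\begin{equation}\label{SS}
g^{ij}u_{ij}=\tfrac12(x\cdot Du-u),\qquad g_{ij}=\de_{ij}+\lan u_i,u_j\ran ,
\end{equation}
and one asks whether a smooth entire solution must be linear. For $m=1$ the answer is yes, by Ecker-Huisken \cite{EH} and Wang \cite{W}. It is also yes for Lagrangian graphs, by Chau-Chen-Yuan \cite{CCY}.

For general $m$, let $\la_1\ge\la_2\ge\cdots$ be the singular values of $du$, completed by zeros, and let $v=\prod_i(1+\la_i^2)^{1/2}$ be the slope. Ding-Wang \cite{DW} proved linearity if $\la_1\la_2\le1$, or if $\sup v<3$. Ding-Xin-Yang \cite[Theorem 4.1]{DXY} weakened the second condition to $v<3$. See Zhou \cite{Z} for conditions on the Jacobian when $n=m=2$, and Qiu-Xin \cite{QX} for ancient solutions. The number $3$ comes from the work of Jost-Xin-Yang \cite{JXY} on minimal graphs. For minimal graphs, Ding-Jost-Xin \cite{DJX} also proved and exploited the subharmonicity of $\log v$ when $\la_1\la_2\le\sqrt2$, and under a slightly weaker condition.

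In \S2 we collect the formulas for the Gauss map that we need. In \S3 we prove (Theorem \ref{T1}) that an entire solution of \eqref{SS} is linear if
\begin{equation}\label{hyp}
\la_1^2(\la_2^2+\la_3^2)\le4 .
\end{equation}
No bound on the slope is assumed. Since
\begin{equation}\label{vlow}
v^2\ge(1+\la_i^2)(1+\la_j^2+\la_k^2)\ge\Big(1+\la_i\sqrt{\la_j^2+\la_k^2}\Big)^2
\end{equation}
for distinct $i,j,k$, condition \eqref{hyp} follows from $v\le3$. It also follows from $\la_1\la_2\le\sqrt2$, and from $\sum_{i<j}\la_i^2\la_j^2\le4$. In dimension two or codimension two it reads $\la_1\la_2\le2$, which doubles the constant of \cite{DW}. The function $\log v$ is not a subsolution in this range. We replace its gradient by a vector field which is not a gradient, but has nonnegative weighted divergence.

In \S4 we improve the slope constant itself. There is an absolute constant $\ep_0>0$ such that $v\le3+\ep_0$ implies linearity (Theorem \ref{T2}). Beyond $3$ the pointwise inequalities of \cite{JXY,DXY} are false. We control the negative terms globally, using an estimate of Cordes type \cite{Co} in Gauss space.

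In \S5 we show that the unrestricted Bernstein statement fails. For $n\ge4$ and $m\ge5$ there are smooth nonlinear entire solutions of \eqref{SS} with bounded gradient (Theorem \ref{T3}). The equivariant ansatz originates in the work of Lawson-Osserman \cite{LO}, Ding-Yuan \cite{DY} and Xu-Yang-Zhang \cite{XYZ} on minimal graphs. Lee \cite{Lee} derived the corresponding equation for self-similar solutions and constructed self-expanders. We find a self-shrinker by shooting, in the spirit of Fan's construction for the harmonic map flow \cite{Fan}.

We do not determine the optimal slope bound. Our $\ep_0$ is effective but very small, and we have not computed it. We also leave open whether any hypothesis is needed when $n\in\{2,3\}$ or $m\in\{2,3,4\}$. The facts on Gauss space used in \S4 are gathered in an appendix.

\section{Gauss maps and Jordan angles for self shrinkers}

Let $M$ be the graph of a smooth entire solution of \eqref{SS}, with position vector $X$, second fundamental form $B$ and mean curvature vector $H=-X^N/2$. Adding zero components or dummy variables to $u$ changes neither the equation nor the nonzero singular values. So in \S\S2--4 we assume $m=n\ge3$.

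Put $\rho=e^{-|X|^2/4}$, $\operatorname{div}_\rho Y=\rho^{-1}\operatorname{div}(\rho Y)$ and $\L=\operatorname{div}_\rho\n$. Since $M$ is proper, it has Euclidean volume growth \cite{DX}, so $\int_M\rho<\infty$. We fix cut-off functions $\chi_R=\chi(|X|^2/R^2)$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. From $\L|X|^2=2n-|X|^2$ we see that $|\n\chi_R|^2+|\L\chi_R^2|$ is bounded uniformly for $R\ge1$. It vanishes where $|X|<R$. Hence
\begin{equation}\label{cut}
\int_M\big(|\n\chi_R|^2+|\L\chi_R^2|\big)\rho\to0\qquad(R\to\infty).
\end{equation}

Write $\mu_j=\la_j^2$, and let $\th_j=\arctan\la_j$ be the Jordan angles. At a given point choose orthonormal bases $\{E_j\}$, $\{E_{n+j}\}$ of the two factors with $du(E_j)=\la_jE_{n+j}$, and put
$$e_j=\cos\th_jE_j+\sin\th_jE_{n+j},\qquad \nu_j=-\sin\th_jE_j+\cos\th_jE_{n+j}.$$
Then
\begin{equation}\label{h}
h_{k,ij}:=\lan B(e_i,e_j),\nu_k\ran=\cos\th_i\cos\th_j\cos\th_k\,u^k_{ij}.
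\end{equation}

We quote two formulas from \cite[\S\S2, 4]{DXY}. If $\gamma$ is the Gauss map and $F$ is a $C^2$ function on an open set of the Grassmannian, then
\begin{equation}\label{com}
\L(F\circ\gamma)=\sum_i\operatorname{Hess}F(\gamma_*e_i,\gamma_*e_i).
\end{equation}
Moreover $e_i(\log v)=\sum_j\la_jh_{j,ij}$, and
$$\L\log v=|B|^2+\sum_{i,j}\mu_jh_{j,ij}^2+\sum_i\sum_{j\ne k}\la_j\la_kh_{k,ij}h_{j,ik}.$$
Following \cite{JXY}, we sort the terms by their indices:
\begin{equation}\label{group}
\L\log v=\sum_iQ^0_i+\sum_{i<j<k}Q^0_{ijk}.
\end{equation}
Here, for fixed $i$ and with $d_j=h_{j,ij}$, $c_j=h_{i,jj}$,
\begin{equation}\label{Qi}
Q_i^0=(1+\mu_i)d_i^2+\sum_{j\ne i}\Big[(c_j+\la_i\la_jd_j)^2+\big(2-(\mu_i-1)\mu_j\big)d_j^2\Big].
\end{equation}
For fixed $i<j<k$ and with $t_i=h_{i,jk}$, $t_j=h_{j,ki}$, $t_k=h_{k,ij}$,
$$Q^0_{ijk}=2(t_i^2+t_j^2+t_k^2)+2(\la_i\la_jt_it_j+\la_j\la_kt_jt_k+\la_k\la_it_kt_i).$$

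\begin{lem}\label{triple}
Let $i<j<k$. If $(\mu_i-1)\mu_j\le2$, or if $\mu_i(\mu_j+\mu_k)\le4$, then $Q^0_{ijk}\ge0$.
\end{lem}

\begin{proof}
In both cases $\mu_j\le2$ and $\mu_i\mu_j\le4$, so the principal minors of order two are nonnegative. The determinant equals
\begin{multline*}
(2-\mu_j)\big(2-(\mu_i-1)\mu_k\big)+(2-\mu_k)\big(2-(\mu_i-1)\mu_j\big)\\
=2\big[4-\mu_i(\mu_j+\mu_k)+(\mu_i-1)\mu_j\mu_k\big].
\end{multline*}
The left side is nonnegative in the first case. The right side is nonnegative in the second case if $\mu_i\ge1$, and $\mu_i<1$ falls under the first case.
\end{proof}

\begin{lem}\label{angle}
{\rm(i)} The functions $\mu_j$ are locally Lipschitz. At a point where all of them are differentiable, $e_i(\mu_j)=2\la_j(1+\mu_j)h_{j,ij}$.

{\rm(ii)} Where $\mu_1>\mu_2>\mu_3$, the angles $\th_1,\th_2$ are smooth, $e_i(\th_j)=h_{j,ij}$ for $j=1,2$, and
$$\la_2\L\th_2=\sum_i\sum_{k\ne2}R_k(h_{2,ik},h_{k,i2}),$$
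where
$$R_k(\xi,\zeta)=\f{\mu_2(1+\mu_k)(\xi^2+\zeta^2)+2\la_2\la_k(1+\mu_2)\xi\zeta}{\mu_2-\mu_k}.$$
\end{lem}

\begin{proof}
Let $\Pi$ be the projection onto the second factor. The symmetric matrix $\mathcal S_{jk}=\lan\Pi e_j,e_k\ran$ has eigenvalues $\sin^2\th_j$. Along the geodesic of the Grassmannian with velocity $\gamma_*e_i$ we have, at the initial point,
$$\dot e_j=\sum_k\omega_{jk}\nu_k,\qquad \ddot e_j=-\sum_{k,l}\omega_{jk}\omega_{lk}e_l,\qquad \omega_{jk}=h_{k,ij}.$$
Therefore
$$\dot{\mathcal S}_{jk}=\tfrac12(\omega_{jk}\sin2\th_k+\omega_{kj}\sin2\th_j),\qquad
\ddot{\mathcal S}_{22}=2\sum_k\omega_{2k}^2(\cos^2\th_k-\sin^2\th_2).$$
The one-sided derivatives of a group of coinciding ordered eigenvalues are the eigenvalues of the corresponding block of $\dot{\mathcal S}$. They occur in opposite orders on the two sides. So differentiability forces the block to be scalar, and (i) follows.

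If $\sin^2\th_2$ is a simple eigenvalue, its second derivative is
$$\ddot{\mathcal S}_{22}+2\sum_{k\ne2}\f{\dot{\mathcal S}_{2k}^2}{\sin^2\th_2-\sin^2\th_k}.$$
Together with $\dot\th_2=\omega_{22}$, this gives
$$\ddot\th_2=\sum_{k\ne2}\f{\sin2\th_2\,(\omega_{2k}^2+\omega_{k2}^2)+2\sin2\th_k\,\omega_{2k}\omega_{k2}}{2(\sin^2\th_2-\sin^2\th_k)}.$$
Now (ii) follows from \eqref{com}.
\end{proof}

\section{Rigidity results without a bound on the slope}

Put
$$\de=(\mu_1-1)\mu_2-2,\qquad \Om=\{\de>0\}\subset M .$$
In this section we assume that \eqref{hyp} holds on $\Om$. There we abbreviate
$$x=\mu_1,\qquad y=\mu_2,\qquad P=xy=2+y+\de,\qquad S=\f y{1+y}.$$
Since $P\le4$, we have on $\Om$
\begin{equation}\label{range}
y+\de\le2,\qquad x>2,\qquad x\mu_3\le4-P<2,\qquad y\mu_3<1,
\end{equation}
and $\mu_1>\mu_2>\mu_3$. Outside $\Om$ we have $(\mu_2-1)\mu_2\le2$. So $\mu_2\le2$ on all of $M$.

Define the vector field
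$$Y=\n\log v+Z,\qquad Z=U\la_2\n\th_2,\qquad U=\f{\de^2}{5(1+y)},$$
with $Z=0$ outside $\Om$. Let $\Q=\operatorname{div}_\rho Y$ on $\Om$, and $\Q=\L\log v$ outside $\Om$.

\begin{pro}\label{P1}
The function $\Q$ is locally bounded, and $\operatorname{div}_\rho Y=\Q$ weakly on $M$. Moreover:

{\rm(i)} $\Q\ge0$ on $M$, $\Q\ge\f\de{15}|\n\th_2|^2$ on $\Om$, and $\Q\ge\f12\mu_1|\n\th_1|^2$ where $\mu_1>300$.

{\rm(ii)} At a point where $\Q=0$, we have $h_{j,ij}=0$ except possibly when $i\ne j$ and $(\mu_i-1)\mu_j=2$. At such a point $h_{j,ij}=0$ implies $h_{i,jj}=0$.
\end{pro}

\begin{proof}
\emph{Step 1: points outside $\Om$.} Here $(\mu_i-1)\mu_j\le2$ for all $i\ne j$, and $\mu_1\mu_2\le4$. By Lemma \ref{triple} and \eqref{Qi}, every term of \eqref{group} is nonnegative. The coefficient of $d_1^2$ displayed in \eqref{Qi} is at least $\mu_1-2$. This gives (i) and (ii) at these points.

\medskip
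\emph{Step 2: the expression for $\Q$ on $\Om$.} We have
$$\operatorname{div}_\rho Z=U\la_2\L\th_2+\lan\n(U\la_2),\n\th_2\ran .$$
Using $d\mu_j/d\th_j=2\la_j(1+\mu_j)$, we find
\begin{align*}
\G_1&:=\f12\f{\partial(U\la_2)}{\partial\th_1}=\f25\sqrt P\,(1+x)S\de,\\
\G_2&:=\f{\partial(U\la_2)}{\partial\th_2}=\f85\de+\Big(1-\f25S\Big)\de^2 .
\end{align*}
Put $w=U/(x-y)$, $a=wy(1+x)$ and $b=w(1+y)$. Then $a=2b+w\de$, and
\begin{equation}\label{R1}
UR_1(\xi,\zeta)=-a(\xi^2+\zeta^2)-2\sqrt P\,b\,\xi\zeta .
\end{equation}
For $k\ge3$, minimizing in $\zeta$ and using \eqref{range} gives
\begin{equation}\label{Rk}
UR_k(\xi,\zeta)\ge U\f{1-y\mu_k}{1+\mu_k}\xi^2\ge\max\Big\{0,\,U-\f{\mu_k\de^2}5\Big\}\xi^2 .
\end{equation}
By Lemma \ref{angle} we can write $\Q=\sum_iQ_i+\sum_{i<j<k}Q_{ijk}$, where
\begin{align*}
Q_i&=Q_i^0+2\G_1d_1d_2+\G_2d_2^2+UR_i(d_2,c_2)\qquad(i\ne2),\\
Q_2&=Q_2^0+2\G_1d_1d_2+\G_2d_2^2+U\sum_{k\ne2}R_k(c_k,d_k).
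\end{align*}
If $2\notin\{i,j,k\}$, then $Q_{ijk}=Q^0_{ijk}$. Otherwise $Q_{ijk}$ is $Q^0_{ijk}$ plus the terms $UR_l(t_2,t_l)$ for the other two indices $l$ of the triple.

We need some bounds on the coefficients. From $y(x-y)=(2-y)(1+y)+\de$ and $\de\le2-y$ we get
\begin{equation}\label{b}
x-y\ge\f{(2+y)\de}y,\qquad b\le\f{y\de}{5(2+y)},\qquad w\de\le\f{2-y}{1+y}\,b .
\end{equation}
Consequently
\begin{equation}\label{a}
2b\le a\le\f{4+y}{1+y}\,b\le\f{y(2-y)(4+y)}{5(1+y)(2+y)}\le\f15 .
\end{equation}
The last inequality holds because
$$(1+y)(2+y)-y(2-y)(4+y)=y(1-y)^2+5y^2-6y+2>0.$$

Also $y-\mu_3\ge2\de/x$ by \eqref{range}. So all coefficients above are locally bounded up to $\partial\Om$, and $\Q$ is locally bounded on $M$. Locally $|Z|\le C\de^2$ and $\de$ is Lipschitz. Multiplying $Z$ by $\min\{\de_+/\tau,1\}$ and letting $\tau\to0$ shows that $\partial\Om$ does not contribute to the weak divergence.

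\medskip
\emph{Step 3: $Q_{ijk}\ge0$ on $\Om$.} If $(i,j)\ne(1,2)$, then $j\ge3$ and $(\mu_i-1)\mu_j<2$. The claim then follows from Lemma \ref{triple} and \eqref{Rk}.

For $Q_{12k}$ we use \eqref{R1} and \eqref{Rk}, and minimize $Q^0_{12k}$ in $t_k$:
\begin{align*}
Q_{12k}\ge{}&(2-a)t_1^2+(2-a+U)t_2^2+2\sqrt P(1-b)t_1t_2\\
&-\mu_k\Big[\tfrac12(\la_1t_1+\la_2t_2)^2+\tfrac15\de^2t_2^2\Big].
\end{align*}
By \eqref{range} we may replace $\mu_k$ by $z:=(4-P)/x$. The right side becomes
$$\Big(\f P2-a\Big)t_1^2+2\sqrt P\Big(1-b-\f z2\Big)t_1t_2+2(A-z\beta)t_2^2,$$
with $A=1-\f a2+\f U2$ and $\beta=\f y4+\f{\de^2}{10}$. Since $P/2>a$, it suffices to show that
$$D:=\Big(1-\f{2a}P\Big)(A-z\beta)-\Big(1-b-\f z2\Big)^2\ge0 .$$
As $\f2P=\f12+\f z{2y}$, we have
\begin{equation}\label{D}
D\ge\Big[\Big(1-\f a2\Big)A-(1-b)^2\Big]+z\Big[1-b-\f z4-\beta-\f{aA}{2y}\Big].
\end{equation}
The first bracket equals $\f w4\big[(2-a)(x-y-2\de)-w\de^2\big]$. It is nonnegative, because $x-y-2\de\ge\de^2/y$ by \eqref{b}, and $wy\le b<2-a$.

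For the second bracket, \eqref{range}, \eqref{b} and \eqref{a} give
$$b\le\f y5,\qquad z\le2-y-\de,\qquad \beta\le\f y4+\f\de5,\qquad \f a{2y}\le\f\de5,\qquad A\le\f75 .$$
Hence
$$b+\f z4+\beta+\f{aA}{2y}\le\f9{20}y+\f{12}{25}\de+\f14(2-y-\de)\le1 .$$
Thus $D\ge0$.

\medskip
\emph{Step 4: the terms $Q_i$ on $\Om$.} Since $(1-b)^2=1-a+w\de+b^2$,
$$\min_c\Big[(1-a)(c^2+d^2)+2\sqrt P(1-b)cd\Big]=-(P-1+\eta)d^2,$$
where $\eta=a+P(w\de+b^2)/(1-a)$. By \eqref{b} and \eqref{a},
$$\eta\le2b+6w\de+5b^2\le\f{29-7y}{2(1+y)}\,b\le\f{y(29-7y)}{10(1+y)(2+y)}\,\de\le\f25\de .$$
The last step is the inequality $11y^2-17y+8\ge0$.

We use this minimum for the pair $\{i,j\}=\{1,2\}$, discard the terms $UR_k\ge0$ with $k\ge3$, and treat the other pairs by \eqref{Qi} and \eqref{range}. The result is
\begin{equation}\label{block}
Q_i\ge A_1d_1^2+2\G_1d_1d_2+A_2d_2^2+\sum_{j\ge3}\kappa_{ij}d_j^2,
\end{equation}
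where all $\kappa_{ij}>0$, and
$$(A_1,A_2)=\begin{cases}\big(1+x,\ \G_2-\f75\de\big),&i=1,\\[2pt]
\big(x-y-\f75\de,\ 1+y+\G_2\big),&i\ge2.\end{cases}$$
We claim that $A_1>0$ and
\begin{equation}\label{schur}
A_2-\G_1^2/A_1\ge\de/15 .
\end{equation}
Note that $(1+x)S=(y+P)/(1+y)\le4-3S$, and that $S\le\f23$.

For $i=1$ we have $\G_1^2/A_1\le\f{16}{25}S(4-3S)\de^2$. Hence
$$A_2-\f{\G_1^2}{A_1}\ge\f\de5+\f{(2S-1)(24S-25)}{25}\de^2 .$$
If $S\le\f12$, the last term is nonnegative. If $\f12\le S\le\f23$, then $\de\le1$ and the last term is at least $-\f3{25}\de$. So \eqref{schur} holds.

For $i\ge2$, \eqref{b} gives $A_1\ge\f{2(5-y)}{5y}\de$. Hence
$$\f{\G_1^2}{A_1}\le\f85\cdot\f{y(4+y)^2}{(1+y)^2(5-y)}\,\de,\qquad A_2\ge1+y+\f85\de+\f{11}{15}\de^2 .$$
The function $y(4+y)^2/(1+y)^2$ is increasing. For $y\le1$ we therefore get $\G_1^2/A_1\le\f52\de$, while $A_2\ge3\de$. For $y\ge1$ we get $\G_1^2/A_1\le\f{64}{15}\de$, while $A_2\ge\f{65}{15}\de$ because $\de\le1$. This proves \eqref{schur}.

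Thus the right side of \eqref{block} is positive definite, and $Q_i\ge\f\de{15}d_2^2$. In all cases $A_1\ge x-3$, $A_2\ge\de/5$ and $\G_1^2\le11\de^2$, so also $Q_i\ge(x-113)d_1^2$. Summing over $i$ gives (i).

If $\Q=0$, then all the $d_j$ vanish. After that, $Q_i$ is a combination of the $c_j^2$, $j\ne i$, with positive coefficients. This gives (ii).
\end{proof}

\begin{thm}\label{T1}
Let $u:\R^n\to\R^m$ be a smooth map whose graph is a self-shrinker. Suppose that
$$\la_1^2(\la_2^2+\la_3^2)\le4$$
everywhere, or merely at every point where $(\la_1^2-1)\la_2^2>2$. Then $u$ is linear.
\end{thm}

\begin{proof}
Since $\mu_2\le2$, the locally Lipschitz function
$$\psi=\log v-\f12\Big(\log\f{1+\mu_1}{301}\Big)_+$$
is bounded. Almost everywhere $Y-\n\psi=Z+\mathbf 1_{\{\mu_1>300\}}\la_1\n\th_1$. So Proposition \ref{P1}(i) gives $|Y-\n\psi|^2\le C\Q$. Testing $\operatorname{div}_\rho Y=\Q$ with $\chi_R^2$ yields
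\begin{align*}
\int_M\chi_R^2\Q\rho&=\int_M\psi\,\L(\chi_R^2)\rho-2\int_M\chi_R\lan\n\chi_R,Y-\n\psi\ran\rho\\
&\le\f12\int_M\chi_R^2\Q\rho+C\int_M\big(|\L\chi_R^2|+|\n\chi_R|^2\big)\rho .
\end{align*}
By \eqref{cut}, $\Q=0$ almost everywhere.

The gradient of a locally Lipschitz function vanishes almost everywhere on each of its level sets. So at almost every point the following hold: $\Q=0$, all the $\mu_j$ are differentiable, and $\n\big((\mu_i-1)\mu_j\big)=0$ for each pair $i\ne j$ with $(\mu_i-1)\mu_j=2$.

Consider such a point and such a pair. Proposition \ref{P1}(ii) gives $h_{i,ii}=0$, so $e_i(\mu_i)=0$ by Lemma \ref{angle}(i). Hence $e_i(\mu_j)=0$, and so $h_{j,ij}=0$ because $\mu_j>0$. By Proposition \ref{P1}(ii) again, $h_{i,jj}=0$ for all $i,j$.

Therefore $H\equiv0$, that is, $x\cdot Du=u$ on $\R^n$. Being smooth and homogeneous of degree one, $u$ is linear.
\end{proof}

\section{Rigidity results for slope beyond 3}

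Suppose that at some point $\la_1=\la_2$ and $\la_3=0$, and that the only nonzero coefficients of $B$ are $h_{1,23}=-h_{2,13}=1$ and those obtained by symmetry. Then $\n v=0$ and $\L\log v=2(3-v)$. So no pointwise inequality for an increasing function of $v$ can give subharmonicity beyond $3$. The next proposition shows that the coefficients $h_{i,jj}$ nevertheless stay under control.

In this section $c$ and $C$ denote positive absolute constants, independent of $n$ and $m$.

\begin{pro}\label{P2}
If $v\le3+\ep$ with $0\le\ep\le10^{-3}$, then
$$\L\log v+46|\n\log v|^2\ge c\sum_{i,j}h_{i,jj}^2-\ep|B|^2 .$$
\end{pro}

\begin{proof}
By \eqref{vlow}, Lemma \ref{triple} applies to the numbers $\f2{2+\ep}\mu_l$. It gives
$$Q^0_{ijk}\ge-\ep(t_i^2+t_j^2+t_k^2),$$
and hence $\sum Q^0_{ijk}\ge-\ep|B|^2$.

Fix $i$, and put $L=\sum_j\la_jd_j=e_i(\log v)$. Let $A_i=\mu_i+0.99$, and $A_j=1.99-(\mu_i-1)\mu_j$ for $j\ne i$. We claim that
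\begin{equation}\label{claim}
\sum_jA_jd_j^2+46L^2\ge0 .
\end{equation}
We may assume $A_k<0$ for some $k$, so that $k\ne i$ and $(\mu_i-1)\mu_k>1.99$. Since $(1+\mu_i)(1+\sum_{j\ne i}\mu_j)\le v^2\le9.01$,
$$1.99<(\mu_i-1)\sum_{j\ne i}\mu_j\le11.01-(1+\mu_i)-\f{18.02}{1+\mu_i}<2.53 .$$
It follows that $\mu_i<5.1$, that $(\mu_i-1)\sum_{j\ne i,k}\mu_j<0.54$, and that $A_j>1.45$ for $j\ne i,k$. Therefore
$$\Sigma:=\sum_{j\ne k}\f{\mu_j}{A_j}<1+\f{0.54}{1.45(\mu_i-1)}<\f{4.5}{\mu_i-1},\qquad
\f{|A_k|}{\mu_k}<\f{\mu_i-1}{4.6}<1 .$$
Put $\ell=\sum_{j\ne k}\la_jd_j$. Then $\ell^2\le\Sigma\sum_{j\ne k}A_jd_j^2$, and so
$$|A_k|d_k^2=\f{|A_k|}{\mu_k}(L-\ell)^2\le\f{|A_k|}{\mu_k}\Big(\f{46}{45}\ell^2+46L^2\Big)\le\sum_{j\ne k}A_jd_j^2+46L^2 .$$
This proves \eqref{claim}. Now \eqref{Qi} and $\la_i\la_j\le3$ give
$$Q^0_i+46L^2\ge\sum_{j\ne i}(c_j+\la_i\la_jd_j)^2+\f1{100}\sum_jd_j^2\ge c\sum_jh_{i,jj}^2 .$$
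Summing over $i$ completes the proof.
\end{proof}

\begin{thm}\label{T2}
There is an absolute constant $\ep_0>0$ with the following property. If the graph of a smooth map $u:\R^n\to\R^m$ is a self-shrinker and its slope satisfies $v\le3+\ep_0$, then $u$ is linear.
\end{thm}

\begin{proof}
Let $v\le3+\ep$ with $\ep\le10^{-3}$. Then $|Du|^2\le v^2-1\le9$, where matrices carry the Hilbert-Schmidt norm. We use the Gaussian probability measure $\sigma$, its $L^2$ norm $\|\cdot\|$, and the operator $\L_0=\Delta-\f12x\cdot D$ from the appendix. Put
$$\Lambda=\int Du\,d\sigma,\qquad f=u-\Lambda x,\qquad \Psi=\big(\L_0+\tfrac12\big)f .$$
Our aim is to show that $\Psi=0$.

\medskip
\emph{Step 1: a Cordes condition.} Linear maps are annihilated by $\L_0+\f12$. So by \eqref{SS},
$$\Psi=(\de^{ij}-g^{ij})u_{ij}=\sum_j\sin^2\th_j\,u_{jj},$$
the last expression being in the bases of \S2. On $[0,1)$ we have $-\log(1-s)\ge\f94s^2$, since the difference vanishes at $0$ and its only interior local minimum is $\log3-1$, at $s=\f23$. Hence $\sum_j\sin^4\th_j\le\f49\log v^2<0.98$, and
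\begin{equation}\label{cordes}
|\Psi|^2\le0.98\sum_{i,j}(u^i_{jj})^2\le0.98\,|D^2f|^2 .
\end{equation}
In particular $|\L_0f|\le0.99|D^2f|+\f12|f|$. Inserting this in \eqref{boch} and absorbing terms, we get
\begin{equation}\label{cacc}
\int\zeta^2|D^2f|^2d\sigma\le C\int\big(\zeta^2|f|^2+|D\zeta|^2|Df|^2\big)d\sigma
\end{equation}
for compactly supported Lipschitz $\zeta$. As $Df$ is bounded, letting $\zeta\to1$ shows that $D^2f$ and $\L_0f$ are in $L^2(\sigma)$. It also follows that \eqref{cacc} holds for all bounded Lipschitz $\zeta$.

Since $\int Df\,d\sigma=0$, the map $f$ has no Hermite component of degree one. By \eqref{herm},
\begin{gather}
\|f\|^2+\|Df\|^2+\|D^2f\|^2\le10\|\Psi\|^2,\label{gap}\\
\|D^2f\|^2\le\|\Psi\|^2+\tfrac12\|Df\|^2 .\notag
\end{gather}
The second inequality and \eqref{cordes} give $\|\Psi\|^2\le25\|Df\|^2\le225$. Since $\|\Lambda x\|^2=2|\Lambda|^2\le18$, we conclude that $\|u\|\le C$.

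\medskip
\emph{Step 2: $\Psi$ is small where $|u|$ is large.} By Step 1, $\sigma(|u|>R)\le C/R^2\le1/R$ for $R\ge C$. Apply \eqref{tail} to $F=(|f|^2+|Df|^2)^{1/2}$ and use \eqref{gap}:
$$\int_{|u|>R}\big(|f|^2+|Df|^2\big)d\sigma\le\f C{\log R}\|\Psi\|^2 .$$
In \eqref{cacc} take $\zeta=\min\{(|u|-R)_+,1\}$, which satisfies $|D\zeta|\le3$. Together with \eqref{cordes}, this shows that we can fix an absolute constant $R_0$ such that
\begin{equation}\label{half}
\int_{|u|>R_0}|\Psi|^2d\sigma\le\f12\|\Psi\|^2 .
\end{equation}

\medskip
\emph{Step 3: $\Psi$ is small where $|u|$ is bounded.} Integration by parts and Cauchy's inequality give
$$\int_M\chi_R^2v^{47}\big(\L\log v+46|\n\log v|^2\big)\rho\le\int_Mv^{47}|\n\chi_R|^2\rho .$$
By Proposition \ref{P2} and \eqref{cut},
$$\int_M\sum_{i,j}h_{i,jj}^2\,\rho\le C\ep\int_M|B|^2\rho .$$
The measure $\rho\,d\mathrm{vol}_M$ is a constant multiple of $ve^{-|u|^2/4}d\sigma$, and the constant cancels from the two sides. Also $\cos\th_j\ge\f14$. So \eqref{h}, \eqref{cordes} and \eqref{gap} yield
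$$\int|\Psi|^2e^{-|u|^2/4}d\sigma\le C\ep\|D^2f\|^2\le C\ep\|\Psi\|^2 .$$
Combining this with \eqref{half}, we obtain
$$\f12\|\Psi\|^2\le Ce^{R_0^2/4}\ep\,\|\Psi\|^2 .$$
If $\ep$ is smaller than an absolute constant, then $\Psi=0$. By \eqref{gap} $f=0$, so $u$ is linear.
\end{proof}

\section{Non-flat self shrinking graphs}

Let $\pi:S^3\to S^2$ be the Hopf map between unit spheres. Identify $\R^5$ with the space of trace-free symmetric $3\times3$ matrices, and put
$$\Phi=\sqrt{3/2}\,\big(\pi\otimes\pi-\tfrac13I\big):S^3\to S^4 .$$
This is the map of type $(3,2,4)$ in \cite{XYZ}. It is constant along the Hopf circles, which are geodesics. It multiplies the lengths of horizontal vectors by $\sqrt{12}$, and $\Delta_{S^3}\Phi=-24\Phi$.

Consider $u(x)=f(r)\Phi(x/r)$ with $r=|x|$. The matrix $(g_{ij})$ has the eigenvalue $1+f'^2$ in the radial direction, $1$ along the Hopf circles, and $1+12f^2/r^2$ in the two horizontal directions. So \eqref{SS} reduces to
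\begin{equation}\label{ode}
\f{f''}{1+f'^2}+\f{f'}r+\f{2rf'-24f}{r^2+12f^2}=\f12(rf'-f);
\end{equation}
compare \cite[\S3]{Lee}. Let a dot denote $r\f d{dr}$. In the variables $\varphi=f/r$, $\psi=f'-f/r$ and $s=r^2$, equation \eqref{ode} becomes the autonomous system
\begin{equation}\label{sys}
\dot\varphi=\psi,\qquad \dot\psi=-\psi+\big(1+(\varphi+\psi)^2\big)\big(G(\varphi)+\kappa\psi\big),\qquad \dot s=2s,
\end{equation}
where
$$G(\varphi)=\varphi\,\f{21-12\varphi^2}{1+12\varphi^2},\qquad \kappa=\f s2-1-\f2{1+12\varphi^2}.$$
For $\varphi\ge0$ we have $-\varphi\le G\le4$. The only positive zero of $G$ is $\varphi_*=\sqrt7/2$. We write $t$ for the time variable of \eqref{sys}.

\begin{pro}\label{P3}
The system \eqref{sys} has a solution defined for all $t\in\R$ such that $\varphi,\psi,s>0$, both $\varphi$ and $\psi$ are bounded, and $\varphi,\psi=O(e^{5t/2})$ as $t\to-\infty$.
\end{pro}

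\begin{proof}
The linearization at the origin has eigenvalues $3$, $2$ and $-7$. The local unstable manifold is tangent to $\{\psi=3\varphi\}$ and contains a piece of the $s$-axis. So it has the form $\psi=\varphi\,\omega(\varphi,s)$, with $\omega$ continuous and $\omega(0,0)=3$. Choose $\tau>0$ small enough that $|\omega-3|<\f12$ for $\varphi^2+s^2\le\tau^2$.

We take initial data at $t=0$ on the arc $\mathcal C$ of this manifold given by
$$\varphi^2+s^2=\tau^2,\qquad\varphi>0,\qquad s\ge0 .$$
For $t\le0$ these solutions satisfy $0<\f52\varphi<\psi<\f72\varphi$, so they have the required behavior at $-\infty$. Let $\mathcal A\subset\mathcal C$ be the set of data for which $\psi$ vanishes at some later time.

\medskip
\emph{Step 1: $\mathcal A$ is open in $\mathcal C$.} At the first zero of $\psi$ we have $\varphi>0$ and $\dot\psi=(1+\varphi^2)G(\varphi)$. This is nonzero, since otherwise $(\varphi,\psi)\equiv(\varphi_*,0)$ by uniqueness. So the zero persists under perturbation.

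\medskip
\emph{Step 2: $\varphi$ and $\psi$ stay bounded as long as $\psi>0$ and $\kappa\le0$.} The function $p=\varphi+\psi$ then satisfies $\dot p\le(1+p^2)G(\varphi)$. So $p$ does not increase when $\varphi\ge\varphi_*$. When $\varphi\le\varphi_*$ and $p\ge4$, we have $\psi\ge p/2$, and hence $\dot p\le5p^2\le10p\dot\varphi$. Therefore $p\le4e^{10\varphi_*}$.

\medskip
\emph{Step 3: the end point of $\mathcal C$ with $s=0$ belongs to $\mathcal A$.} For this solution $s\equiv0$ and $\kappa<0$. If $\psi$ stayed positive, the solution would be global and bounded by Step 2. Since $\varphi$ increases, $(\varphi,\psi)$ would converge to the equilibrium $(\varphi_*,0)$. The linearization there is
$$\begin{pmatrix}0&1\\-21/4&-4\end{pmatrix},$$
with eigenvalues $-2\pm i\sqrt5/2$. Thus the equilibrium is a focus, as observed in \cite{XYZ}. So $\psi$ would change sign, a contradiction.

\medskip
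\emph{Step 4: data with $\varphi(0)$ small do not belong to $\mathcal A$.} By continuous dependence, such a solution satisfies $|\varphi|<\f13$ until $s=12$. If $0<\psi=\varphi<\f13$, then $G+\kappa\psi>5\varphi$, so $\dot\psi-\dot\varphi>0$. Hence $\psi>\varphi>0$ until $s=12$, and at that time $s\psi>4\varphi$.

This last inequality persists. Indeed, for $s\ge12$ we have $\kappa\ge s/4$. At a first time with $s\psi=4\varphi$ we would have $G+\kappa\psi\ge0$, and so
$$\f d{dt}(s\psi-4\varphi)\ge(s-4)\psi>0,$$
which is impossible. Thus $\psi$ never vanishes.

\medskip
\emph{Step 5: the limiting solution.} The arc $\mathcal C$ is connected. By Steps 1, 3 and 4 there is a point $q\in\mathcal C\setminus\mathcal A$ in the closure of $\mathcal A$, and $s(0)>0$ at $q$. The solution through $q$ has $\psi>0$ on its maximal interval $[0,t_+)$.

We cannot have $\kappa\le0$ on all of this interval. If we did, Step 2 would give $t_+=\infty$, and then $s\to\infty$ would make $\kappa$ positive. So we can choose $t_1<t_+$, $c>0$ and $K>2/c$ such that
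\begin{equation}\label{t1}
\kappa>cs\quad\text{and}\quad N:=s\psi-K(1+\varphi)<0\qquad\text{at }t=t_1 .
\end{equation}
Solutions with data near $q$ also satisfy \eqref{t1}, and have $\psi>0$ on $[0,t_1]$.

For any such solution, $\kappa/s$ increases as long as $\psi>0$. Suppose that $N=0$ at a time after $t_1$ and before the first zero of $\psi$. Then $s\psi\ge K$ and
$$G+\kappa\psi\ge(c-K^{-1})s\psi\ge\tfrac c2s\psi .$$
Hence
$$\dot N\ge\psi\Big(\f c2s^2\psi^2-K\Big)\ge K\psi\Big(\f{cK}2-1\Big)>0 .$$
So once $N$ reaches $0$ it remains nonnegative, and $\psi$ can no longer vanish. It follows that solutions with data in $\mathcal A$ near $q$ satisfy $N<0$ from $t_1$ up to the first zero of $\psi$.

On each compact subinterval of $[0,t_+)$, these solutions converge to the solution through $q$ as their data tend to $q$. In particular they eventually have $\psi>0$ there. Passing to the limit, the solution through $q$ satisfies
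$$0<\dot\varphi=\psi\le\f K{s(0)}\,e^{-2t}(1+\varphi)\qquad\text{on }[t_1,t_+).$$
Thus $\varphi$ and $\psi$ are bounded, and $t_+=\infty$.
\end{proof}

\begin{thm}\label{T3}
For every $n\ge4$ and $m\ge5$ there is a smooth nonlinear map $u:\R^n\to\R^m$ with bounded gradient whose graph is a self-shrinker.
\end{thm}

\begin{proof}
Take the solution of Proposition \ref{P3}, and put $r=\sqrt s$ and $f=r\varphi$. Then $f$ is a positive solution of \eqref{ode} on $(0,\infty)$. Both $f/r$ and $f'$ are bounded, so $u=f(r)\Phi(x/r)$ has bounded gradient.

As $r\to0$, the functions $f/r$, $f'$ and $rf''=\psi+\dot\psi$ are $O(r^{5/2})$. Hence $u$ extends to a $C^2$ map $\R^4\to\R^5$ with $u(0)=0$ and $Du(0)=0$, and it solves \eqref{SS} everywhere. Each component satisfies a linear elliptic equation with coefficients $g^{ij}(Du)$, so $u$ is smooth by Schauder theory. It is not linear, because $Du(0)=0$ and $u\not\equiv0$.

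For larger $n$ and $m$, add dummy variables and zero components.
\end{proof}

\begin{rem}
The maps $\sqrt{-t}\,u(x/\sqrt{-t})$, $t<0$, form a smooth mean curvature flow of entire graphs with uniformly bounded gradient, and its curvature blows up as $t\to0$. So in high codimension a gradient bound does not prevent singularities, in contrast with the hypersurface case \cite{EH}.
\end{rem}

\section{Appendix}

On $\R^n$ let $d\sigma=(4\pi)^{-n/2}e^{-|x|^2/4}dx$ and $\L_0=\Delta-\f12x\cdot D$, and let $\|\cdot\|$ be the norm of $L^2(\sigma)$. The following standard facts involve no dimensional constants.

For a smooth function $f$, Bochner's formula reads
$$e^{|x|^2/4}\operatorname{div}\Big(e^{-|x|^2/4}\big(D^2f\,Df-(\L_0f)Df\big)\Big)=|D^2f|^2+\tfrac12|Df|^2-(\L_0f)^2 .$$
Hence, for vector-valued $f$ and compactly supported Lipschitz $\zeta$,
\begin{equation}\label{boch}
\int\zeta^2|D^2f|^2d\sigma\le\int\Big[\zeta^2|\L_0f|^2+2|\zeta||D\zeta||Df|\big(|\L_0f|+|D^2f|\big)\Big]d\sigma .
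\end{equation}

Suppose that $f$, $Df$, $D^2f$ and $\L_0f$ are in $L^2(\sigma)$. Let $f=\sum_{k\ge0}f_k$ be the Hermite expansion, so that $\L_0f_k=-\f k2f_k$. Then
\begin{equation}\label{herm}
\begin{gathered}
\|Df\|^2=\sum_k\f k2\|f_k\|^2,\qquad \|D^2f\|^2=\sum_k\f{k(k-1)}4\|f_k\|^2,\\
\big\|(\L_0+\tfrac12)f\big\|^2=\sum_k\f{(k-1)^2}4\|f_k\|^2 .
\end{gathered}
\end{equation}

Finally, Gross's logarithmic Sobolev inequality \cite{Gr} states that, for $F\in W^{1,2}(\sigma)$,
$$\operatorname{Ent}(F^2):=\int F^2\log\f{F^2}{\|F\|^2}\,d\sigma\le4\|DF\|^2 .$$
Jensen's inequality gives
$$\int\phi F^2d\sigma\le\operatorname{Ent}(F^2)+\|F\|^2\log\int e^\phi d\sigma$$
for bounded $\phi$. Take $\phi=(\log R)\mathbf 1_E$, where $R>1$ and $\sigma(E)\le1/R$. We obtain
\begin{equation}\label{tail}
\int_EF^2d\sigma\le\f{4\|DF\|^2+\|F\|^2\log2}{\log R}.
\end{equation}

\end{document}
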